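\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{ex}[thm]{EXAMPLE}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fY}{{\mathfrak Y}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\wtp}{\widetilde{p}}
\newcommand{\G}{\Gamma}

\begin{document}

\title{Full groups of odometers and the classification of all weak solenoids}
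\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that continuous orbit equivalence implies return equivalence for all minimal equicontinuous Cantor actions of finitely generated groups. This removes the local quasi-analytic hypothesis from a theorem of Hurder and Lukina. Finite generation cannot be dropped. We then show that an extension of the topological full group determines the action, together with the acting group, up to finite index. Finally, every homeomorphism of weak solenoids, over arbitrary closed manifolds, is isotopic to the lift of a homeomorphism between finite covers of the bases. It follows that the extended full group classifies weak solenoids over aspherical manifolds whose finite covers satisfy the Borel Conjecture, with no condition on the leaves.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-intro}

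A weak solenoid, in the sense of McCord \cite{McCord}, is the inverse limit of a tower of proper finite coverings of a closed connected manifold. It fibers over that manifold, and the monodromy is a minimal equicontinuous action on a Cantor space. Clark, Hurder and Lukina \cite{CHL1} studied how far this action determines the solenoid. Hurder and Lukina \cite{HL1} then studied how far the topological full group determines the action. In both works, the positive answers restrict the fixed points of the action or the base manifold. In this paper we treat both questions without these restrictions. We begin with the definitions.

A \emph{Cantor action} $(\fX,G)$ is an action of a countable group $G$ on a Cantor space $\fX$. It need not be effective. We call it an \emph{odometer} if it is minimal and equicontinuous. A non-empty clopen set $U\subset\fX$ is \emph{adapted} if each translate $gU$ either equals $U$ or misses $U$. Its stabilizer $G_U$ then has finite index in $G$. The image $\cH_U(G)$ of $G_U$ in $\Homeo(U)$ is a \emph{holonomy group} of the action.

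\begin{defn}\label{def-re}
Let $(\fX,G)$ and $(\fY,H)$ be odometers, and let $h\colon U\to V$ be a homeomorphism between adapted sets.
\begin{enumerate}
\item $h$ is a \emph{return equivalence} if it conjugates $\cH_U(G)$ onto $\cH_V(H)$.
\item $h$ is a \emph{virtual conjugacy} if there is an isomorphism $\tau\colon G_U\to H_V$ with $h(gx)=\tau(g)h(x)$ for all $g\in G_U$ and $x\in U$.
\end{enumerate}
In either case, $h$ is \emph{balanced} if $[G:G_U]=[H:H_V]$.
\end{defn}

The \emph{topological full group} $[[\fX,G]]$ consists of the homeomorphisms of $\fX$ which agree near each point with an element of $G$. Two Cantor actions are continuously orbit equivalent exactly when some homeomorphism conjugates their full groups. The full groups of two odometers are \emph{virtually isomorphic} if $[[U,G_U]]\cong[[V,H_V]]$ for some adapted sets $U$ and $V$.

An action is \emph{locally quasi-analytic}, or \emph{LQA}, if there is $\e>0$ with the following property: two elements of $G$ which agree on a non-empty open subset of an open set $U$ of diameter less than $\e$ agree on $U$. Many odometers are not LQA. The action of the Grigorchuk group on the boundary of its tree is one example.

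Cortez and Medynets \cite{CM} proved that free odometers of finitely generated groups with the same full group admit a balanced virtual conjugacy. The main theorem of \cite{HL1}, Theorem~1.5 there, gives return equivalence when both odometers are LQA. The strongest later result known to us is the following.

\begin{thm}\cite[Theorem~4.1]{HL2}\label{thm-HL}
Let $G$ and $H$ be finitely generated. If an LQA odometer $(\fX,G)$ is continuously orbit equivalent to a Cantor action $(\fY,H)$, then the two actions are return equivalent.
\end{thm}

Our first result replaces the hypotheses on $(\fX,G)$ by a necessary and sufficient condition.

\begin{thm}\label{thm-main1}
Let $(\fX,G)$ be an odometer, and let $(\fX,H)$ be a Cantor action of a finitely generated group with $[[\fX,G]]=[[\fX,H]]$. Then $(\fX,H)$ is an odometer. The two actions are return equivalent if and only if some holonomy group of $(\fX,G)$ is finitely generated. This holds whenever $G$ is finitely generated, and it also holds whenever $(\fX,G)$ is LQA.
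\end{thm}

Problem~1.2 of \cite{HL1} asks for complete invariants of return equivalence. For finitely generated groups, we obtain the following answer.

\begin{cor}\label{cor-main1}
Two odometers of finitely generated groups have isomorphic full groups if and only if they admit a balanced return equivalence. They have virtually isomorphic full groups if and only if they are return equivalent.
\end{cor}

Without finite generation, rigidity fails in every orbit equivalence class.

\begin{thm}\label{thm-sharp}
For every odometer $(\fX,G)$ there are $2^{\aleph_0}$ odometers of countable groups on $\fX$ with full group $[[\fX,G]]$, no two of which are return equivalent.
\end{thm}

The full group cannot see an element of $G_U$ which acts trivially on $U$, so it cannot give the virtual conjugacy of Cortez and Medynets in general. We therefore keep track of the group elements.

\begin{defn}\label{def-E}
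The \emph{extended full group} $E(\fX,G)$ is the set of continuous maps $c\colon\fX\to G$ for which $x\mapsto c\cdot x:=c(x)x$ is a homeomorphism of $\fX$. The product is $(cd)(x)=c(d\cdot x)\,d(x)$. Two extended full groups are \emph{virtually isomorphic} if $E(U,G_U)\cong E(V,H_V)$ for some adapted sets $U$ and $V$.
\end{defn}

This is the group of full bisections of the transformation groupoid. It maps onto $[[\fX,G]]$, and the map is an isomorphism for a topologically free action.

\begin{thm}\label{thm-main2}
Let $(\fX,G)$ and $(\fY,H)$ be odometers, with $G$ finitely generated. Then $E(\fX,G)$ and $E(\fY,H)$ are isomorphic as abstract groups if and only if the actions admit a balanced virtual conjugacy. They are virtually isomorphic if and only if the actions are virtually conjugate.
\end{thm}

We now turn to weak solenoids. Manifolds are topological, connected and of positive dimension. Let $\cS$ be a weak solenoid over a closed manifold $M$, with monodromy $(\fX,G)$, where $G=\pi_1(M)$. An adapted set $U$ defines a finite cover $M_U$ of $M$ and a fibration $\Pi_U\colon\cS\to M_U$ with fiber $U$. The next theorem reduces the homeomorphism problem for weak solenoids to one for closed manifolds.

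\begin{thm}\label{thm-main3}
Let $\cS$ and $\cS'$ be weak solenoids over arbitrary closed manifolds $M$ and $M'$. Every homeomorphism $\cS\to\cS'$ is isotopic, by an arbitrarily small isotopy, to a homeomorphism $F$ such that
$$\Pi'_{U'}\circ F=\vp\circ\Pi_U$$
for some adapted sets $U,U'$ and some homeomorphism $\vp\colon M_U\to M'_{U'}$.

Hence $\cS$ and $\cS'$ are homeomorphic if and only if their monodromy actions admit a virtual conjugacy whose isomorphism $\tau\colon G_U\to G'_{U'}$ is induced by a homeomorphism $M_U\to M'_{U'}$.
\end{thm}

The closest earlier work is that of Rogers and Tollefson \cite{RT}, for which we rely on the accounts in \cite{CHL2,HL3}. They approximate a homeomorphism of weak solenoids, up to homotopy, by maps induced from the towers. In \cite[Section~4]{HL3} the maps between the towers are merely continuous. The version quoted in \cite[Section~3]{CHL2} has covering maps, in a diagram which commutes approximately. We have not found the isotopy statement for general bases in the literature.

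Say that a closed aspherical manifold is \emph{rigid} if every homotopy equivalence to it from a closed manifold is homotopic to a homeomorphism.

\begin{thm}\label{thm-main4}
Let $\cS$ and $\cS'$ be weak solenoids over closed aspherical manifolds $M$ and $M'$, and assume that every finite cover of $M$ is rigid. Then $\cS$ and $\cS'$ are homeomorphic if and only if the extended full groups of their monodromy actions are virtually isomorphic.
\end{thm}

The hypothesis on $M$ holds for aspherical surfaces and orientable aspherical $3$-manifolds \cite{KL}, and for nilmanifolds of every dimension \cite{FH,FQ}. It also holds in dimension at least $5$ when $\pi_1(M)$ is hyperbolic or CAT(0) \cite{BL}. The classification of nil-solenoids in \cite[Theorem~1.8]{HL1}, and the classification in \cite[Theorem~1.5]{CHL1}, both assume a simply connected leaf. In that case the extended full group is the ordinary one.

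One would like Theorem~\ref{thm-main4} to hold for all aspherical bases. A recent preprint \cite{OAI} gives a counterexample to the Borel Conjecture in dimension four. We show that it survives in a tower of covers.

\begin{thm}\label{thm-four}
Assume the results of \cite{OAI} listed in Example~\ref{ex-four}. Then there are two weak solenoids over closed aspherical $4$-manifolds which have the same monodromy action and are not homeomorphic.
\end{thm}

We have not verified the proofs in \cite{OAI}, and no other result of this paper depends on them. The leaves in Theorem~\ref{thm-four} are not simply connected. We do not settle whether rigidity can be omitted from Theorem~\ref{thm-main4} when both solenoids have a simply connected leaf. By Theorem~\ref{thm-main3}, this would imply that closed aspherical manifolds with isomorphic residually finite fundamental groups have homeomorphic finite covers.

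The examples, including the proof of Theorem~\ref{thm-four}, are in Appendix~\ref{sec-examples}.

\section{Equicontinuous actions}\label{sec-odometers}

In this section, we fix notation and record two tools.

An odometer $(\fX,G)$ has an \emph{adapted basis}, that is, a strictly decreasing chain of adapted sets $\fX=U_0\supset U_1\supset\cdots$ whose intersection is a point \cite[Section~3]{HL1}. The translates of $U_\ell$ form a partition $\cP_\ell$ of $\fX$ into $m_\ell=[G:G_{U_\ell}]$ clopen \emph{cells}. By equicontinuity, the mesh of $\cP_\ell$ tends to zero. So each locally constant function on $\fX$ is constant on the cells of $\cP_\ell$ for all large $\ell$.

Translates of an adapted set are adapted, and have conjugate holonomy groups. If $U$ is adapted, then a subset $V\subset U$ is adapted for $(U,G_U)$ if and only if it is adapted for $(\fX,G)$. In that case $\cH_V(G)$ is a quotient of a subgroup of finite index in $\cH_U(G)$.

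\begin{lemma}\label{lem-induce}
Odometers which admit a balanced return equivalence have isomorphic full groups. Odometers which admit a balanced virtual conjugacy have isomorphic extended full groups.
\end{lemma}
\proof
Let $h\colon U\to V$ be the given map. Choose coset representatives $g_1,\dots,g_m$ for $G/G_U$ and $k_1,\dots,k_m$ for $H/H_V$. Extend $h$ to $\fX$ by $h(g_ix)=k_ih(x)$ for $x\in U$.

Given $g\in G$ and $i$, write $gg_i=g_ja$ with $a\in G_U$. Choose $b\in H_V$ so that $h$ conjugates $a|U$ to $b|V$. Then $h$ conjugates $g|g_iU$ to the restriction of $k_jbk_i^{-1}$. By symmetry, $h$ conjugates one full group onto the other.

For a virtual conjugacy take $b=\tau(a)$, and set $\alpha(g,x)=k_j\tau(a)k_i^{-1}$ for $x\in g_iU$. Then $\alpha(g'g,x)=\alpha(g',gx)\alpha(g,x)$, and each $\alpha(\cdot,x)\colon G\to H$ is a bijection. So the formula $c'(h(x))=\alpha(c(x),x)$ defines an isomorphism $c\mapsto c'$ of the extended full groups.
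\endproof

The second tool is a case of the reconstruction theorem of Rubin \cite{Rubin}; see also \cite[Remark~3]{Medynets}.

\begin{thm}\label{thm-rubin}
Every isomorphism between the topological full groups of two minimal Cantor actions is given by conjugation with a homeomorphism.
\end{thm}

\section{Continuous orbit equivalence and rigidity}\label{sec-coe}

In this section, we prove Theorems~\ref{thm-main1} and \ref{thm-sharp}. Induction over words in the generators on a fine invariant partition is the method of \cite[Theorem~3.3]{CM}, and is also used in \cite[Sections~3--4]{HL2}. There, freeness or the LQA property serves to construct a cocycle. The point of the short proof below is that no cocycle is needed.

\proof[Proof of Theorem~\ref{thm-main1}]
Fix an adapted basis $\{U_\ell\}$ for $(\fX,G)$. Consider the homeomorphisms of $\fX$ which agree on each cell of $\cP_\ell$ with some element of $G$. They permute the cells, so they form a group. For large $\ell$ this group contains the images of the finitely many generators of $H$, and hence the image of $H$.

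Thus $H$ permutes the cells of $\cP_\ell$ for all large $\ell$, and so acts equicontinuously. It has the same orbits as $G$, so it acts minimally. For large $\ell$, the set $U_\ell$ is therefore adapted for both actions, it has $m_\ell$ translates under each, and
\begin{equation}\label{eq-incl}
\cH_{U_\ell}(H)\subset\cH_{U_\ell}(G)\ .
\end{equation}

Suppose that some holonomy group of $(\fX,G)$ is finitely generated. By Section~\ref{sec-odometers}, so is $\cH_{U_k}(G)$ for some $k$. For large $\ell$, each of its generators agrees with an element of $H$ on each cell of $\cP_\ell$ in $U_k$. Since $H$ permutes the cells, the same is true of every element of $\cH_{U_k}(G)$. Hence \eqref{eq-incl} is an equality, and the identity map of $U_\ell$ is a balanced return equivalence.

Conversely, every holonomy group of $(\fX,H)$ is finitely generated, being a quotient of a subgroup of finite index in $H$. So a return equivalence gives a finitely generated holonomy group for $(\fX,G)$.

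If $G$ is finitely generated, then so are its holonomy groups. Finally, suppose that $(\fX,G)$ is LQA. Take $U=U_\ell$ with $\ell$ large, and let $g\in G_U$. On some non-empty open subset of $U$, the element $g$ agrees with some $t\in H$, and then $t\in H_U$. By \eqref{eq-incl}, $t|U=g'|U$ for some $g'\in G$. The LQA property gives $g|U=g'|U=t|U$. So \eqref{eq-incl} is again an equality.
\endproof

\proof[Proof of Corollary~\ref{cor-main1}]
If the full groups are isomorphic, then by Theorem~\ref{thm-rubin} we may assume that they are equal. The preceding proof then gives a balanced return equivalence. The converse is Lemma~\ref{lem-induce}.

If $[[U,G_U]]\cong[[V,H_V]]$, apply this to $(U,G_U)$ and $(V,H_V)$. A return equivalence between these is also one between the original actions. Conversely, a return equivalence $U\to V$ conjugates $[[U,G_U]]$ onto $[[V,H_V]]$.
\endproof

\proof[Proof of Theorem~\ref{thm-sharp}]
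Let $I=\{0=i_0<i_1<\cdots\}$ be an infinite set of integers. Let $\G_I$ be the group of elements of $[[\fX,G]]$ which permute the cells of $\cP_i$ for every $i\in I$. It is countable and contains the image of $G$. So $(\fX,\G_I)$ is an odometer with full group $[[\fX,G]]$.

Call the cells of $\cP_i$, for $i\in I$, the \emph{$I$-cells}. The \emph{children} of a cell of $\cP_{i_j}$ are the cells of $\cP_{i_{j+1}}$ inside it. Given distinct children $B,B'$ of one cell, choose $g\in G$ with $gB=B'$. The \emph{swap} which is $g$ on $B$, is $g^{-1}$ on $B'$, and is the identity elsewhere, belongs to $\G_I$. The swaps supported in an $I$-cell generate a group which acts minimally on that cell.

We claim that every adapted set $V$ for $\G_I$ is an $I$-cell. Let $C$ be the smallest $I$-cell containing $V$, so that $V$ meets at least two children of $C$. Let $B$ be a child which meets $V$. The swaps supported in $B$ fix a point of $V$, so they preserve $V$. By minimality, $B\subset V$. If a child $B'$ missed $V$, the swap of $B$ and $B'$ would fix a point of $V$ without preserving $V$. Hence $V=C$.

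For an adapted set $U$, consider the set of indices in $\cH_U$ of the stabilizers of the adapted subsets of $U$. A return equivalence preserves this set. So if $\G_I$ and $\G_J$ are return equivalent, then for some $i\in I$ and $j\in J$,
$$\{m_\ell/m_i \mid \ell\in I,\ \ell\geq i\}=\{m_\ell/m_j\mid \ell\in J,\ \ell\geq j\}\ .$$
As the $m_\ell$ are distinct, the data $I,i,j$ determine $J\cap[j,\infty)$. Thus each $\G_I$ is return equivalent to $\G_J$ for only countably many $J$, and the theorem follows.
\endproof

\section{Extended full groups}\label{sec-extended}

In this section, we prove Theorem~\ref{thm-main2} by recovering the transformation groupoid from $E(\fX,G)$. Reconstruction theorems of this kind for effective groupoids are due to Matui \cite{Matui} and to Nyland and Ortega \cite{NO}. Brothier \cite{Brothier} used related arguments for extensions of Thompson's group $V$. The double commutator argument in Lemma~\ref{lem-normal} is classical.

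Let $(\fX,G)$ be an odometer. Write $E=E(\fX,G)$, and let $N$ be the kernel of $E\to[[\fX,G]]$. For a non-empty clopen set $W$, put
$$E_W=\{c\in E\mid c(x)=e \text{ for all } x\notin W\}\ ,\qquad D_W=[E_W,E_W]\ ,\qquad D=D_\fX\ .$$
Then $cE_Wc^{-1}=E_{c\cdot W}$, and $E_W$ commutes with $E_{W'}$ when $W\cap W'=\emptyset$.

Suppose that $W$ is the union of the cells $g_1U_\ell,\dots,g_kU_\ell$ of $\cP_\ell$. Let $E_W^\ell$ be the group of those $c\in E_W$ which are constant on each cell. Such a $c$ has a value $g_{\sigma(i)}a_ig_i^{-1}$ on $g_iU_\ell$, with $\sigma\in\Sym(k)$ and $a_i\in G_{U_\ell}$. This identifies $E_W^\ell$ with the wreath product $G_{U_\ell}\wr\Sym(k)$. The group $E_W$ is the increasing union of the $E^\ell_W$, and $k\geq5$ for large $\ell$.

\begin{lemma}\label{lem-wreath}
Let $K$ be a group and $k\geq5$. The commutator subgroup of $K\wr\Sym(k)$ is the normal closure of any $3$-cycle in $\Sym(k)$, and is perfect. It consists of the elements $(a_1,\dots,a_k;\sigma)$ with $\sigma$ even and $a_1\cdots a_k\in[K,K]$.
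\end{lemma}
\proof
The normal closure $R$ of a $3$-cycle contains the alternating group. Modulo $R$, the $k$ copies of $K$ are identified with each other. They also commute with each other, and each commutes with some transposition. So the quotient by $R$ is abelian, and is generated by one copy of $K$ and one transposition. The sign and the product of the coordinates then identify this quotient with $K/[K,K]\times\mZ/2$. Finally, $[R,R]$ is normal and contains the alternating group, so it equals $R$.
\endproof

Letting $\ell$ tend to infinity, we obtain three facts.
\begin{enumerate}
\item[(E1)] $D_W$ is perfect.
\item[(E2)] $D\cap E_W=D_W$.
\item[(E3)] For each $g\in G$ and $x\in\fX$, there is $c\in D$ with $c(x)=g$.
\end{enumerate}
For (E3), the condition $c(x)=g$ prescribes one value of $\sigma$ and one coordinate $a_i$. The other values and coordinates can be chosen to meet the conditions of Lemma~\ref{lem-wreath}.

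\begin{lemma}\label{lem-normal}
Let $L\subset E$ be a subgroup normalized by $E_W$. If some $c\in L$ moves a point of $W$, then $D_W\subset L$.
\end{lemma}
\proof
Choose a non-empty clopen set $V\subset W$ disjoint from $c\cdot V$. For $a,b\in E_V$, the element $[a,c]=a\,(ca^{-1}c^{-1})$ lies in $L$, and its second factor commutes with $E_V$. Hence $[a,b]=[[a,c],b]\in L$, and so $D_V\subset L$. For every large $\ell$, the group $D_V$ contains a $3$-cycle of $E_W^\ell$. By Lemma~\ref{lem-wreath}, $L$ contains the commutator subgroup of $E_W^\ell$.
\endproof

\begin{prop}\label{prop-groupoid}
Let $(\fX,G)$ and $(\fY,H)$ be odometers with isomorphic extended full groups. After identifying $\fY$ with $\fX$ by a homeomorphism, there are continuous maps $\alpha\colon G\times\fX\to H$ and $\beta\colon H\times\fX\to G$ such that
\begin{equation}\label{eq-cocycle}
\alpha(g,x)x=gx\ ,\qquad \alpha(g'g,x)=\alpha(g',gx)\,\alpha(g,x)\ ,\qquad \beta(\alpha(g,x),x)=g\ ,
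\end{equation}
and the same identities hold with the roles of $\alpha$ and $\beta$ exchanged.
\end{prop}
\proof
Let $\theta\colon E\to E'$ be an isomorphism, where primes refer to $(\fY,H)$.

First, $\theta(N)=N'$. Indeed, if the normal subgroup $\theta^{-1}(N')$ were not contained in $N$, it would contain $D$ by Lemma~\ref{lem-normal}. Then $E'/N'=[[\fY,H]]$ would be abelian, which is false since it contains large symmetric groups. The reverse inclusion follows by symmetry. So $\theta$ induces an isomorphism of the full groups. By Theorem~\ref{thm-rubin}, we may assume that $\fY=\fX$ and that $\theta(c)\cdot x=c\cdot x$ for all $c$ and $x$.

Next, $\theta(D_W)=D'_W$ for every non-empty clopen set $W$. The elements of $\theta(E_W)$ preserve $W$, so they normalize $E'_W$. Hence $\theta^{-1}(E'_W)$ is normalized by $E_W$. It also contains an element which moves a point of $W$. By Lemma~\ref{lem-normal}, $\theta(D_W)\subset E'_W$, and (E1) gives $\theta(D_W)\subset D'_W$. Equality follows by symmetry.

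Given $(g,x)$, use (E3) to choose $c\in D$ with $c(x)=g$, and set $\alpha(g,x)=\theta(c)(x)$. Suppose that $d\in D$ also has $d(x)=g$. Then $b=d^{-1}c$ takes the value $e$ near $x$. By (E2), $b\in D_W$ for a clopen set $W$ with $x\notin W$. So $\theta(b)(x)=e$, and $\theta(c)(x)=\theta(d)(x)$. Thus $\alpha$ is well defined. It is continuous, because one $c$ serves for all points near $x$.

Define $\beta$ in the same way from $\theta^{-1}$. The first identity in \eqref{eq-cocycle} holds because $\theta(c)\cdot x=c\cdot x$. The second follows from $\theta(c'c)=\theta(c')\theta(c)$, where $c(x)=g$ and $c'(gx)=g'$. The third follows from $\theta^{-1}(\theta(c))=c$.
\endproof

\proof[Proof of Theorem~\ref{thm-main2}]
Suppose that the extended full groups are isomorphic, and take $\alpha,\beta$ from Proposition~\ref{prop-groupoid}. Let $S$ be a finite symmetric generating set of $G$. Each element of $H$ is a value of $\alpha$, so by \eqref{eq-cocycle} it is a product of values of $\alpha$ on the compact set $S\times\fX$. Hence $H$ has a finite symmetric generating set $T$.

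Choose a partition $\cP_\ell$ for $(\fX,G)$ on whose cells all $\alpha(s,\cdot)$ and $\beta(t,\cdot)$ are constant, for $s\in S$ and $t\in T$. Each $t$ agrees on each cell with an element of $G$. So $H$ permutes the cells, and does so transitively. By induction on word length, all the maps $\alpha(g,\cdot)$ and $\beta(t,\cdot)$, for $g\in G$ and $t\in H$, are constant on cells.

Put $U=U_\ell$ and $\tau(g)=\alpha(g,x)$ for $g\in G_U$ and $x\in U$. By \eqref{eq-cocycle}, $\tau$ is a homomorphism $G_U\to H_U$, and $\tau(g)|U=g|U$. Its inverse is given by $\beta$. So the identity map of $U$ is a balanced virtual conjugacy.

The converse is Lemma~\ref{lem-induce}. The second assertion follows by passing to restricted actions, as in the proof of Corollary~\ref{cor-main1}.
\endproof

\section{Classification of weak solenoids}\label{sec-solenoids}

In this section, we prove Theorems~\ref{thm-main3} and \ref{thm-main4}. We use the suspension model of a weak solenoid \cite[Section~2]{CHL1}. Let $\wtM$ be the universal cover of $M$. For each adapted set $U$,
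$$\cS=(\wtM\times\fX)/G=(\wtM\times U)/G_U\ ,\qquad M_U=\wtM/G_U\ ,$$
and $\Pi_U$ is induced by projection to $\wtM$. Fix an adapted basis, and write $M_\ell=M_{U_\ell}$, $\Pi_\ell=\Pi_{U_\ell}$ and $\Pi=\Pi_0$. Over a chart $O\cong\mR^n$ of $M$ we have $\Pi^{-1}(O)=O\times\fX$. The fibers of $\Pi_\ell$ there are the sets $\{w\}\times B$, where $w\in O$ and $B$ is a cell of $\cP_\ell$. Paths in $M$ lift uniquely to $\cS$, and null-homotopic loops lift to loops.

The idea of the proof is that a homeomorphism $\cS\to\cS'$, restricted to nearby plaques, gives nearby embeddings of a ball. These can be made equal, one chart at a time, using the theorem below. Patching nearby embeddings in this way is the method of Cheeger and Kister \cite{CK}.

\begin{thm}[Edwards and Kirby {\cite[Theorem~5.1]{EK}}; see also \cite{Siebenmann}]\label{thm-EK}
Let $W\subset\mR^n$ be open and $C\subset W$ compact. Let $A\subset A'$ be closed subsets of $\mR^n$, with $A$ in the interior of $A'$. Consider the space of embeddings $W\to\mR^n$ which equal the inclusion $\iota$ on $A'\cap W$, with the compact-open topology. There are a neighborhood $\cN$ of $\iota$ in this space, a compact set $K\subset W$, and embeddings $e_t\colon W\to\mR^n$ depending continuously on $(e,t)\in\cN\times[0,1]$, such that
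$$e_0=e\ ,\qquad e_1|C=\iota|C\ ,\qquad \iota_t=\iota\ ,\qquad e_t=e \ \text{ on } (A\cap W)\cup(W-K)\ .$$
\end{thm}

Suppose that $W$ is an open ball. Then $e_t(W)=e(W)$. Indeed, by invariance of domain, $e(W)-e_t(W)$ is a compact open subset of the connected non-compact space $e(W)$, so it is empty, and the same holds with $e$ and $e_t$ exchanged. Thus $k_t(e)=e^{-1}\circ e_t$ is a homeomorphism of $W$. It is supported in $K$, depends continuously on $(e,t)$, and satisfies
\begin{equation}\label{eq-k}
k_0(e)=k_t(\iota)=id\ ,\qquad k_t(e)=id \ \text{ on } A\cap W\ ,\qquad e\circ k_1(e)=\iota\ \text{ on } C\ .
\end{equation}

\begin{lemma}\label{lem-plaque}
Let $f\colon\cS\to\cS'$ be a homeomorphism, and put $p=\Pi'\circ f$. Let $O\cong\mR^n$ be a chart of $M$, and let $y_0\in\fX$. For some clopen neighborhood $Y$ of $y_0$, the map $p|O\times Y$ has a continuous lift $\wtp\colon O\times Y\to\wtM'$. Each map $\wtp_y=\wtp(\cdot,y)$ is an open embedding.
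\end{lemma}
\proof
Choose $Y$ so that $p(\{0\}\times Y)$ lies in an evenly covered open set. Lift $p$ on $\{0\}\times Y$, and extend the lift using the contraction of $O$.

Suppose that $\wtp_y(a)=\wtp_y(b)$, and join $a$ to $b$ by a path $\gamma$ in $O$. Then $p(\gamma,y)$ is a null-homotopic loop in $M'$, so its lift $f(\gamma,y)$ to $\cS'$ is closed. As $f$ is injective, $a=b$. Thus $\wtp_y$ is injective. It follows that $\dim M\leq\dim M'$, and by symmetry the dimensions are equal. By invariance of domain, $\wtp_y$ is open.
\endproof

Say that $f$ is \emph{level} over a set $A\subset M$ if, for some $\ell$, the map $\Pi'\circ f$ is constant on each fiber of $\Pi_\ell$ lying over $A$. The same then holds for all larger $\ell$, so the property passes to finite unions. In a chart $O\cong\mR^n$, let $B(r)$ denote the closed ball of radius $r$ about $0$.

\begin{lemma}\label{lem-level}
Let $A\subset A'$ be closed subsets of $M$, with $A$ in the interior of $A'$. Suppose that the homeomorphism $f\colon\cS\to\cS'$ is level over $A'$. For any chart $O$, there is an arbitrarily small isotopy $J_t$ of $\cS$, with $J_0=id$, such that $f\circ J_1$ is level over $A\cup B(2)$.
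\end{lemma}
\proof
Let $W$ be the interior of $B(3)$. Apply Theorem~\ref{thm-EK} to $W$, to $C=B(2)$, and to the sets $A\cap O$ and $A'\cap O$.

Fix $y_0\in\fX$, and take $Y$ and $\wtp$ from Lemma~\ref{lem-plaque}. After shrinking $Y$, we have $\wtp_y(B(3))\subset\wtp_{y_0}(O)$ for all $y\in Y$. So
$$e^y=\wtp_{y_0}^{\,-1}\circ\wtp_y\colon W\to\mR^n$$
is an embedding which depends continuously on $y$, and $e^{y_0}=\iota$.

Since $f$ is level over $A'$, we may shrink $Y$ so that $p(a,y)=p(a,y_0)$ for $a\in A'\cap O$ and $y\in Y$. Then $\wtp(a,y)$ and $\wtp(a,y_0)$ are two lifts of one map on $(A'\cap B(3))\times Y$. They agree on an open subset, which contains the compact set $(A'\cap B(3))\times\{y_0\}$. Shrinking $Y$ again, we get $e^y=\iota$ on $A'\cap W$ and $e^y\in\cN$, for all $y\in Y$. By \eqref{eq-k}, we can also make all the maps $k_t(e^y)$ as close to the identity as we wish.

These neighborhoods $Y$ cover $\fX$. Choose a finite clopen partition of $\fX$ which refines this cover. To each piece $Z$, assign one of the neighborhoods containing it, with its point $y_0=y_0(Z)$ and its embeddings $e^y$. Set
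$$J_t(w,y)=(k_t(e^y)(w),\,y)\qquad\text{for } (w,y)\in W\times Z\ ,$$
and let $J_t$ be the identity off $W\times\fX$. This is an isotopy of $\cS$, since the $k_t(e^y)$ are supported in $K$. It is the identity over $A$, so $f\circ J_1$ is level over $A$.

For $w\in B(2)$ and $y\in Z$, the last identity in \eqref{eq-k} gives $\wtp_y(k_1(e^y)(w))=\wtp_{y_0}(w)$. Hence $p(J_1(w,y))=p(w,y_0)$, which does not depend on $y\in Z$. For large $\ell$ each cell of $\cP_\ell$ lies in one piece $Z$. So $f\circ J_1$ is level over $B(2)$.
\endproof

\proof[Proof of Theorem~\ref{thm-main3}]
Choose charts $O_1,\dots,O_r$ whose balls $B_j(1)$ cover $M$, and numbers $2>\rho_1>\cdots>\rho_r=1$. Put $A_0=\emptyset$ and $A_j=\bigcup_{i\leq j}B_i(\rho_j)$. Suppose that $f$ is level over $A_{j-1}$. Apply Lemma~\ref{lem-level} in the chart $O_j$, with $A'=A_{j-1}$ and $A=\bigcup_{i<j}B_i(\rho_j)$. The new homeomorphism is level over $A_j$. After $r$ steps we obtain a homeomorphism $F$ which is level over $M$, and is joined to $f$ by an arbitrarily small isotopy.

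Thus $\Pi'\circ F=u\circ\Pi_\ell$ for some $\ell$ and some continuous map $u\colon M_\ell\to M'$. The map $\Pi_\ell$ sends each plaque $O\times\{y\}$ homeomorphically onto an open set. So Lemma~\ref{lem-plaque} shows that $u$ is a local homeomorphism. As the manifolds are closed and connected, $u$ is a finite covering.

Let $\fX'$ be the fiber of $\Pi'$ over the basepoint $x'\in M'$. It is partitioned by the clopen sets $F(\Pi_\ell^{-1}(b))$, for $b\in u^{-1}(x')$. By uniqueness of path lifting, $G'=\pi_1(M',x')$ permutes these sets in the same way as it permutes the points $b$. So each of them is adapted. Fix $b$, and let $U'$ be the corresponding set. Then $G'_{U'}=u_*\pi_1(M_\ell,b)$. Hence $u$ lifts to a homeomorphism $\vp\colon M_\ell\to M'_{U'}$ which sends $b$ to the point below $U'$.

The maps $\vp\circ\Pi_\ell$ and $\Pi'_{U'}\circ F$ are lifts of $\Pi'\circ F$ which agree on $\Pi_\ell^{-1}(b)$. Since $\cS$ is connected, they are equal. This proves the first assertion, with $U=U_\ell$.

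Now $F$ is an isomorphism of bundles covering $\vp$. Its restriction to a fiber is therefore a virtual conjugacy, with $\tau$ induced by $\vp$. Conversely, suppose that $h\colon U\to U'$ is a virtual conjugacy and that $\tau$ is induced by a homeomorphism $\vp$. Then $\vp$ has a $\tau$-equivariant lift $\widetilde\vp\colon\wtM\to\wtM'$. The map $\widetilde\vp\times h$ descends to a homeomorphism $(\wtM\times U)/G_U\to(\wtM'\times U')/G'_{U'}$.
\endproof

\proof[Proof of Theorem~\ref{thm-main4}]
Fundamental groups of closed manifolds are finitely generated. So by Theorem~\ref{thm-main2}, the extended full groups are virtually isomorphic if and only if the monodromy actions are virtually conjugate. Since $M_U$ and $M'_{U'}$ are aspherical, any isomorphism $\tau\colon G_U\to G'_{U'}$ is induced by a homotopy equivalence. As $M_U$ is rigid, $\tau$ is induced by a homeomorphism. Now apply Theorem~\ref{thm-main3}.
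\endproof

\appendix

\section{Examples}\label{sec-examples}

The examples below test the hypotheses of Theorem~\ref{thm-main4}.

\begin{ex}[Products]
{\rm
Let $\Sigma$ be the dyadic solenoid, and let $Z$ be a Heisenberg $3$-manifold. Then $\Sigma\times T^3$ and $\Sigma\times Z$ are weak solenoids over $4$-dimensional nilmanifolds. For both, the full group is that of the dyadic odometer. They are not homeomorphic, by Theorem~\ref{thm-main3}, since $\mZ\times\pi_1(Z)$ is not virtually abelian. So the ordinary full group cannot replace the extended one.

The solenoids $\Sigma\times S^4$ and $\Sigma\times S^2\times S^2$ have the same dimension and the same monodromy action. Their leaves are not homeomorphic, so asphericity cannot be omitted.
}
\end{ex}

\begin{ex}[Dimension four]\label{ex-four}
{\rm
We recall the construction of \cite[Sections~1--4]{OAI}. It starts from the following data:
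\begin{itemize}
\item a finite aspherical complex $P$ with free fundamental group $H$, and an epimorphism $w\colon H\to\mZ$;
\item a closed connected $3$-manifold in $P$ whose fundamental group maps onto $H$, with a flag PL triangulation $L$;
\item a finite elementary abelian $2$-group $A$, spanned by distinct non-zero \emph{labels} of the vertices of $L$.
\end{itemize}
Let $\Lambda$ be the preimage of $L$ in the universal cover of $P$. It is an infinite connected flag triangulated $3$-manifold. Let $W$ be its right-angled Coxeter group, and put $\G=W\rtimes H$. Extend $w$ to $\G$ by $w(W)=0$. Define $\lambda\colon\G\to A$ by $\lambda(H)=0$ and by sending each vertex of $\Lambda$ to the label of its image in $L$. Put
$$G_d=\{g\in\ker\lambda\mid w(g)\in d\mZ\}\ ,\qquad\text{so that}\qquad \G/G_d=A\times\mZ/d\ .$$
Reflecting $P$ with these labels gives the finite aspherical complex $Q$ of \cite{OAI}. By the standard description of the reflection construction \cite[Chapter~11]{Davis}, $G_d$ is the fundamental group of its $d$-fold cyclic cover. We use four results of \cite{OAI}.
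\begin{enumerate}
\item[(a)] If a simplicial automorphism of $L$ permutes the labels by an automorphism of $A$, then it is the identity.
\item[(b)] $G_2$ is word hyperbolic. For odd $d\geq3$, the group $G_d$ is not the fundamental group of a closed aspherical $4$-manifold.
\item[(c)] There are closed aspherical $4$-manifolds $M,M'$ with fundamental group $G_2$, and a non-zero homomorphism $\eta\colon A\to\mZ/2$, with the following property. For each $a\in A$, the outer automorphism of $G_2$ given by $(a,0)\in\G/G_2$ is induced by a homeomorphism of $M$. The one given by $(a,\eta(a))$ is induced by a homeomorphism of $M'$.
\item[(d)] Let $v$ be an epimorphism to $\mZ$ from the fundamental group of a finite aspherical complex. Suppose that $v^{-1}(2\mZ)=\pi_1(Z)$ for a closed aspherical $4$-manifold $Z$, and that $v^{-1}(d\mZ)$ is not such a group for all large odd $d$. If $v(\gamma)=1$, then no homeomorphism of $Z$ induces conjugation by $\gamma$.
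\end{enumerate}
}
\end{ex}

It is shown in \cite{OAI} that $M$ and $M'$ are not homeomorphic, using the rigidity of $W$, a normalizer computation and Sylow's theorem. We carry that argument out in all cyclic covers of odd degree. The strategy is due to \cite{OAI}. We include a proof of the rigidity statement.

\begin{lemma}\label{lem-coxeter}
Every automorphism $\psi$ of $W$ is the product of an inner automorphism and one induced by a simplicial automorphism of $\Lambda$.
\end{lemma}
\proof
We use the Davis complex of $W$ \cite{Davis}. It is a $4$-dimensional CAT(0) cube complex on whose vertices $W$ acts simply transitively. Each reflection fixes a wall, which bounds two half-spaces. Two distinct reflections commute exactly when their walls cross, and then each preserves the half-spaces of the other.

The maximal finite subgroups of $W$ are the conjugates of the subgroups spanned by tetrahedra. Their intersections are parabolic, and each vertex of $\Lambda$ is the intersection of the tetrahedra containing it. So an involution is a reflection exactly when it generates an intersection of maximal finite subgroups. Hence $\psi$ preserves reflections.

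Let $s$ be a vertex of $\Lambda$. Its closed star is a PL ball and a full subcomplex, so the vertices $t$ outside it span a connected subcomplex. The walls of these $\psi(t)$ miss the wall of $\psi(s)$, and cross each other when the vertices are adjacent. So they all lie in one half-space $\fh_s$ of $\psi(s)$.

Fix a tetrahedron $\sigma$. The four walls of the $\psi(s)$, for $s\in\sigma$, cross a common $4$-cube. One vertex $x$ of this cube lies in all four half-spaces $\fh_s$. A vertex $t\notin\sigma$ of $\Lambda$ fails to be adjacent to some $s\in\sigma$. The cube meets the wall of $\psi(s)$ and misses that of $\psi(t)$, so it lies in $\fh_t$. Thus $x\in\fh_t$ for every $t$.

We claim that $\psi(t_1\cdots t_m)x\in\fh_t$ whenever $t\,t_1\cdots t_m$ is a reduced word. Argue by induction on $m$, and put $x'=\psi(t_2\cdots t_m)x$. If $t$ commutes with $t_1$, then $x'\in\fh_t$, and $\psi(t_1)$ preserves $\fh_t$. Otherwise, use that $x'\in\fh_{t_1}$. Then $\psi(t_1)x'$ lies in the half-space opposite to $\fh_{t_1}$, which is contained in $\fh_t$. This proves the claim.

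It follows that $\psi(t_1\cdots t_m)x\notin\fh_{t_1}$ for every non-empty reduced word. So $x$ is the only vertex lying in all the $\fh_t$, and each edge at $x$ crosses the wall of some $\psi(t)$. After an inner automorphism, we may assume that $x$ is the identity vertex. Then every standard generator has the form $\psi(t)$. As the $\psi(t)$ form a minimal generating set, $\psi$ permutes the standard generators. It preserves commutation and $\Lambda$ is flag, so this permutation is simplicial.
\endproof

\proof[Proof of Theorem~\ref{thm-four}]
Let $G_2$ act on the $3$-adic integers, with $g$ translating by $w(g)/2$. Let $\cS$ and $\cS'$ be the suspensions of this odometer over $M$ and $M'$. The stabilizers of adapted sets are the groups $G_{2k}$, with $k$ a power of $3$. Write $M_k$ and $M'_k$ for the corresponding covers.

Each $G_{2k}$ is torsion-free and hyperbolic. It does not split over a trivial or cyclic subgroup. Indeed, subgroups of infinite index have no fourth homology with $\mZ/2$ coefficients, so a splitting would give $H_4(G_{2k};\mZ/2)=0$ by the Mayer--Vietoris sequence. Hence $G_{2k}$ is co-Hopfian \cite{Sela}, and $\Out(G_{2k})$ is finite \cite{BF}.

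Suppose that $\cS$ and $\cS'$ are homeomorphic. By Theorem~\ref{thm-main3}, some $M_k$ is homeomorphic to some $M'_{k'}$. The groups $G_{2k}$ and $G_{2k'}$ are then nested and isomorphic, so $k=k'$. Put $\Delta=G_{2k}$.

The group $\Delta$ has trivial center, so its centralizer in $\G$ is a finite normal subgroup. This subgroup lies in every maximal finite subgroup of $W$. It is trivial, since $\Lambda$ has disjoint tetrahedra. So we may regard $\G$ as a subgroup of $\Aut(\Delta)$, and $A\times\mZ/2k$ as a subgroup of $\Out(\Delta)$.

We claim that $A\times\mZ/2k$ is the normalizer of $A=A\times0$ in $\Out(\Delta)$. Let $\psi\in\Aut(\Delta)$ represent an element of the normalizer. Conjugation by $\psi$ preserves $\Delta$ and the preimage $\G_{2k}=w^{-1}(2k\mZ)$ of $A$. It preserves $W$, which is the subgroup generated by the torsion elements of $\G_{2k}$. By Lemma~\ref{lem-coxeter}, after multiplying $\psi$ by an element of $W$, it acts on $W$ by a simplicial automorphism of $\Lambda$.

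It also induces an automorphism of $A=\G_{2k}/\Delta$, and this permutes the labels. As the labels are distinct, the automorphism of $\Lambda$ descends to $L$. By (a) it descends to the identity, so it is given by an element of $H$. We may therefore assume that $\psi$ centralizes $W$. Then $g^{-1}\psi g\psi^{-1}$ centralizes $W$ for each $g\in\G_{2k}$. The centralizer of $W$ in $\G$ is trivial, since $H$ acts faithfully on the abelianization of $W$ and $W$ has trivial center. So $\psi$ centralizes $\Delta$, and $\psi=id$. This proves the claim.

Let $R$ and $R'$ be the subgroups of $\Out(\Delta)$ induced by the homeomorphisms of $M_k$ and of $M'_k$. They are conjugate. Lift the homeomorphisms in (c). Since $k$ is odd, we find that
$$A\subset R\qquad\text{and}\qquad B=\{(a,k\eta(a))\mid a\in A\}\subset R'\ .$$
Apply (d) to $v=w/k$ on $G_k$, using (b). This gives $(0,k)\notin R$. By the claim, $A$ has odd index in its normalizer in $R$, so it is a Sylow $2$-subgroup of $R$. As $|B|=|A|$, the groups $A$ and $B$ are conjugate in $\Out(\Delta)$.

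Hence $A$ and $B$ contain the same number of elements which lift to elements of finite order in $\Aut(\Delta)$. Such lifts lie in $\G$, and so in $W$. The elements of $B$ with such a lift therefore lie in $A\cap B=\ker\eta$. But $A$ also contains a label outside $\ker\eta$, and it lifts to a reflection. So $A$ has strictly more such elements than $B$, a contradiction.
\endproof

\end{document}
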